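\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Regularity via the maximum principle]{Regularity of higher order elliptic systems in critical dimensions via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo and Xiang that, for $k\ge2$, weak solutions of the system of de Longueville and Gastel
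$$\Delta^{k}u=\sum_{i=0}^{k-1}\Delta^{i}\langle V_{i},du\rangle+\sum_{i=0}^{k-2}\Delta^{i}\delta(w_{i}du)\quad\text{in }B^{2k}$$
are locally H\"older continuous under critical assumptions on the coefficients. The proof uses no gauge transform, conservation law, Hodge decomposition or decay iteration. Up to a small remainder, the system factors through a second order Schr\"odinger operator with antisymmetric potential, and the maximum principle for that operator supplies bounded test functions. Every H\"older exponent less than one is obtained directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conformally invariant variational problems lead to elliptic systems whose right hand side is merely integrable, so that $L^p$ theory alone gives no regularity. H\'elein \cite{Helein} overcame this difficulty for harmonic maps from surfaces by choosing a good moving frame. Rivi\`ere \cite{R07} then discovered that antisymmetry is the relevant structure: $W^{1,2}$ solutions of
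\begin{equation}\label{eq:Riviere}
-\Delta u=\Om\cdot\na u\qquad\text{in }B^2
\end{equation}
are continuous whenever $\Om\in L^2(B^2,so(m)\otimes\R^2)$. He derived a conservation law from Uhlenbeck's gauge theorem \cite{Uhlenbeck}. Rivi\`ere and Struwe \cite{RS} showed that the gauge can be used without the conservation law, and Schikorra \cite{Schikorra} constructed it by minimization.

Fourth order analogues of \eqref{eq:Riviere} were studied by Lamm and Rivi\`ere \cite{LR} and by Struwe \cite{Struwe}. For higher orders, de Longueville and Gastel \cite{LG} introduced the system
\begin{equation}\label{eq:LG}
\Delta^{k}u=\sum_{i=0}^{k-1}\Delta^{i}\langle V_{i},du\rangle+\sum_{i=0}^{k-2}\Delta^{i}\delta(w_{i}du)\qquad\text{in }B^{2k}
\end{equation}
for $u\in W^{k,2}(B^{2k},\R^m)$, which covers extrinsic and intrinsic polyharmonic maps. The coefficients $w_i$ are $m\times m$ matrices and the $V_i$ are matrix valued $1$-forms, with
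\begin{equation}\label{eq:A1}
w_i\in W^{2i+2-k,2}\quad(0\le i\le k-2),\qquad V_i\in W^{2i+1-k,2}\quad(1\le i\le k-1),
\end{equation}
and
\begin{equation}\label{eq:A2}
V_0=d\eta+F,\qquad \eta\in W^{2-k,2}(B^{2k},so(m)),\qquad F\in W^{2-k,\frac{2k}{k+1},1}.
\end{equation}
The function spaces and the meaning of the products are recalled in Section \ref{sec:prelim}. Continuity of weak solutions was proved by conservation laws in \cite{LG} and by H\"orter and Lamm \cite{HL}. Guo and Xiang strengthened it as follows.

\begin{theorem}[{\cite[Theorem 1.3]{GX}}]\label{thm:GX}
Let $k\ge2$. Under \eqref{eq:A1} and \eqref{eq:A2}, each weak solution $u\in W^{k,2}(B^{2k},\R^m)$ of \eqref{eq:LG} is locally H\"older continuous.
\end{theorem}

Their proof takes a Coulomb gauge $P\in W^{k,2}$ from Uhlenbeck's theorem, computes the system satisfied by $P\Delta u$, and iterates a decay estimate for the Lorentz norms of $\na u,\dots,\na^ku$. Guo, Xiang and Zheng \cite{GXZ} later used the conservation law of \cite{LG} to obtain all H\"older exponents less than one, together with a sharp $L^p$ theory.

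Each of these proofs for \eqref{eq:LG} rests on Uhlenbeck's theorem. Arguments without a gauge are available when there is more structure, for instance for polyharmonic maps into spheres \cite{GSZ}, or for bounded solutions of \eqref{eq:Riviere} with $\Div\Om\in L^q$, $q>1$ \cite{DF}. We know of none for \eqref{eq:LG}, which suggests the following question.

\begin{problem}\label{prob}
Can Theorem \ref{thm:GX} be proved from standard linear estimates, without constructing a gauge?
\end{problem}

We show that it can. It shortens the notation to work with the more general system
\begin{equation}\label{eq:general}
(-\Delta)^ku=\sum_{|\ga|\le2k-2}\pa^\ga(A_\ga\cdot\na u)+f\qquad\text{in }B^{2k}.
\end{equation}
Here $A\cdot\na u=\sum_lA_l\pa_lu$ for a $2k$-tuple $A=(A_l)$ of $m\times m$ matrices, and we assume
\begin{equation}\label{eq:A3}
\begin{gathered}
A_\ga\in W^{|\ga|+1-k,2}\quad(\ga\ne0),\qquad A_0=\Om+F,\\
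\Om\in W^{1-k,2}\ \text{ with values in }so(m)\otimes\R^{2k},\qquad F\in W^{1-k,2,1}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\ge2$, $0<\sigma<1$ and $p=2k/(k-\sigma)$. Assume \eqref{eq:A3} and $f\in W^{-k,p}(B^{2k},\R^m)$. If $u\in W^{k,2}(B^{2k},\R^m)$ is a weak solution of \eqref{eq:general}, then $u\in W^{k,p}_{\rm loc}(B^{2k})\subset C^{0,\sigma}_{\rm loc}(B^{2k})$.
\end{theorem}

This contains Theorem \ref{thm:GX}. Since $\Om$ need not be a gradient, it also contains the result \cite[Theorem 3.1]{GX} on Struwe's system in dimension four.

The idea is as follows. Put $\La=1-\Delta$. Moving derivatives from $\Om$ to $u$ turns the system into
\[
(\La+\om)\La^{k-1}u=\text{remainder},
\]
where $\om$ is an antisymmetric matrix valued \emph{function}. The adjoint factor $\La-\om$ has order two, and it obeys a maximum principle because $\vp\cdot\om\vp=0$. Testing with solutions of $(\La-\om)\vp=g$ shows that, for small coefficients, our operator is injective on $W^{k,2}$. On $W^{k,p}$ it is invertible by a Neumann series. Hence a localized solution must coincide with a solution in $W^{k,p}$.

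The closest precedent for the use of the maximum principle is Rivi\`ere's work \cite{R11} on $-\Delta v=\om v$. There a rotation valued gauge is first built by Uhlenbeck's continuity method, and the maximum principle bounds a correction to it. The pointwise inequality we use is Kato's \cite{Kato}. Writing the antisymmetric potential as a derivative of a smoother one is a step in \cite{LG,GX}. The use of duality between Lorentz spaces in such problems goes back to Bethuel \cite{Bethuel} and is central in \cite{GX}. Deducing regularity from uniqueness in a large space and existence in a small one is the standard regularity lifting argument; see \cite{CL}. Our contribution is the factorization \eqref{eq:factor} and the choice of test functions it allows, which together replace the gauge.

Section \ref{sec:prelim} lists the classical facts we use and derives the product estimates. Section \ref{sec:warm} explains the factorization in a fourth order model and proves the maximum principle. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:last} records what the argument does not cover.

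\section{Preliminaries and product estimates}\label{sec:prelim}

From now on $k\ge2$, $n=2k$, $B=B^{2k}$ and $\La=1-\Delta$. We fix $\sigma$ and $p$ as in Theorem \ref{thm:main}, so that
\[
n/p=k-\sigma,\qquad n/p'=k+\sigma.
\]
We regard $B$ as a subset of the torus $\T=\R^n/(4\Z)^n$. Unless stated otherwise, spaces and integrals are taken over $\T$. Constants $C$ depend only on $k,m,\sigma$ and the indices of the norms involved.

\subsection{Lorentz--Sobolev spaces}

Let $s\in\Z$, $1<r<\infty$ and $1\le q\le\infty$. For $s\ge0$, the space $W^{s,r,q}$ consists of the functions whose derivatives of order at most $s$ lie in the Lorentz space $L^{r,q}$. For $s<0$, it consists of the distributions $\sum_{|\alpha|\le-s}\pa^\alpha f_\alpha$ with $f_\alpha\in L^{r,q}$, normed by the infimum of $\sum\|f_\alpha\|_{L^{r,q}}$. The same definitions apply on $B$. We denote the norm by $\|\cdot\|_{s,r,q}$ and omit $q$ when $q=r$.

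These spaces increase with $q$. Differentiation lowers $s$ by one, multiplication by a smooth function is bounded, and mollifications converge in norm if $q<\infty$. Also, $W^{-k,p}$ is the dual of $W^{k,p'}$. We use the following classical facts; see \cite{Grafakos,ONeil,Stein,Tartar}.

\begin{itemize}
\item[(P1)] \emph{H\"older's inequality and duality.} For two or three factors,
\[
\int\prod_i|f_i|\le C\prod_i\|f_i\|_{L^{r_i,q_i}}\qquad\text{if }\ \sum_i\frac1{r_i}\le1\le\sum_i\frac1{q_i}.
\]
If $1/r=1/r_1+1/r_2<1$, then $\|f_1f_2\|_{L^{r,q}}\le C\|f_1\|_{L^{r_1,q}}\|f_2\|_{L^{r_2,\infty}}$. The dual of $L^{2,1}$ is $L^{2,\infty}$.
\item[(P2)] \emph{Sobolev embedding.} If $s\ge0$ and $d=n/r-s>0$, then $W^{s,r,q}\hookrightarrow L^{n/d,q}$.
\item[(P3)] \emph{Calder\'on--Zygmund estimates.} For $|\alpha|\le2j$, the operator $\pa^\alpha\La^{-j}$ is bounded on $L^{r,q}$. Hence $\La^j\colon W^{s+2j,r,q}\to W^{s,r,q}$ is an isomorphism for every $s\in\Z$.
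\item[(P4)] \emph{The Bessel kernel.} We have $\La^{-1}g=G*g$, where $\int G=1$ and $0\le G(x)\le C\operatorname{dist}(x,0)^{2-n}$. In particular $G\in L^{k/(k-1),\infty}$.
\end{itemize}

\subsection{Products}

For a matrix $A\in W^{1-k,2}$ and a vector $v\in W^{k-1,2}$, the product $Av$ is the distribution $\langle Av,\vp\rangle=\langle A,\vp\otimes v\rangle$. This is the unique continuous extension of the product of smooth functions. All coefficients in \eqref{eq:LG} and \eqref{eq:general} lie in $W^{1-k,2}(B)$; for $F$ in \eqref{eq:A2} see the proof of Theorem \ref{thm:GX} below. A \emph{weak solution} is a map $u\in W^{k,2}(B,\R^m)$ satisfying the system in the sense of distributions.

The next two lemmas are standard multiplication estimates, which we prove for completeness.

\begin{lemma}\label{lem:triple}
For $i=1,2,3$, let $s_i\in\Z$, $1<r_i<\infty$, $1\le q_i\le\infty$ and $d_i=n/r_i-s_i$. Suppose that
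\[
s_i+s_j\ge0\ \ (i\ne j),\qquad d_i>0,\qquad\sum_id_i\le n,\qquad\sum_i\frac1{q_i}\ge1.
\]
Then $|\int f_1f_2f_3|\le C\prod_i\|f_i\|_{s_i,r_i,q_i}$ for all smooth $f_1,f_2,f_3$.
\end{lemma}

\begin{proof}
If all $s_i\ge0$, use (P2) and (P1). Otherwise, say $s_1<0$, so that $s_2,s_3\ge-s_1$. Write $f_1=\sum_{|\alpha|\le-s_1}\pa^\alpha g_\alpha$ with $g_\alpha\in L^{r_1,q_1}$ and integrate by parts. This gives terms $\int g_\alpha\,\pa^\beta f_2\,\pa^{\beta'}f_3$ with $|\beta|+|\beta'|\le-s_1$. By (P2), the last two factors are controlled in $L^{n/(d_2+|\beta|),q_2}$ and $L^{n/(d_3+|\beta'|),q_3}$. Since
\[
n/r_1+(d_2+|\beta|)+(d_3+|\beta'|)\le d_1+d_2+d_3\le n,
\]
(P1) applies.
\end{proof}

Test functions will be measured in the norm
\[
\|\vp\|_X=\|\vp\|_{k,2}+\|\vp\|_{L^\infty}.
\]

\begin{lemma}\label{lem:mult}
If $0\le s\le k-1$ and $1\le q\le\infty$, then $\|f\vp\|_{s,2,q}\le C\|f\|_{s,2,q}\|\vp\|_X$ for all smooth $f,\vp$.
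\end{lemma}

\begin{proof}
We must bound $\pa^\alpha f\,\pa^\beta\vp$ in $L^{2,q}$ for $|\alpha|+|\beta|\le s$. If $\beta=0$, use $\|\vp\|_{L^\infty}$. If $b=|\beta|\ge1$, then (P2) controls $\pa^\alpha f$ in $L^{n/(k-b),q}$ and $\pa^\beta\vp$ in $L^{n/b,\infty}$, and (P1) applies.
\end{proof}

We record three cases of Lemma \ref{lem:triple}. Let $0\le j\le2k-2$, let $A\in W^{j+1-k,2}$ and $v\in W^{k-1,2}$, and let $\vp$ be smooth. Then
\begin{align}
|\langle Av,\pa^\beta\vp\rangle|&\le C\|A\|_{j+1-k,2}\|v\|_{k-1,p}\|\vp\|_{k,p'}&&\text{if }|\beta|=j,\label{eq:a}\\
|\langle Av,\pa^\beta\vp\rangle|&\le C\|A\|_{j+1-k,2}\|v\|_{k-1,2}\|\vp\|_{k,p'}&&\text{if }|\beta|<j,\label{eq:b}\\
|\langle Av,\pa^\beta\vp\rangle|&\le C\|A\|_{j+1-k,2}\|v\|_{k-1,2,\infty}\|\vp\|_{k,2}&&\text{if }|\beta|=j\ge1.\label{eq:c}
\end{align}
Indeed, by mollification we may take $A$ and $v$ smooth. The lemma then applies to entries of $A$, $v$, $\pa^\beta\vp$ with the following indices.
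\[
\begin{array}{c|c|c|c}
&(s_1,s_2,s_3)&(d_1,d_2,d_3)&(q_1,q_2,q_3)\\ \hline
\eqref{eq:a}&(j+1-k,\ k-1,\ k-j)&(n-1-j,\ 1-\sigma,\ j+\sigma)&(2,p,p')\\
\eqref{eq:b}&(j+1-k,\ k-1,\ k-j+1)&(n-1-j,\ 1,\ j-1+\sigma)&(2,2,p')\\
\eqref{eq:c}&(j+1-k,\ k-1,\ k-j)&(n-1-j,\ 1,\ j)&(2,\infty,2)
\end{array}
\]

\section{Warm up: a fourth order model and the maximum principle}\label{sec:warm}

As motivation, consider $\Delta^2u=\na\eta\cdot\na u$ in $B^4$ with $\eta\in L^2(B^4,so(m))$. The product rule rewrites this as
\[
(\Delta+\eta)\Delta u=\Div(\eta\na u).
\]
By \eqref{eq:c}, the right hand side is controlled by a weak Lorentz norm of $u$. The term $\eta\Delta u$ is not. However, it disappears if we test with a solution of $(\Delta-\eta)\vp=g$. The difficulty is then to bound $\vp$, because $W^{2,2}$ does not embed in $L^\infty$. The next lemma does this for every $k\ge2$, and it is the only place where antisymmetry gives an estimate.

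\begin{lemma}\label{lem:max}
There is $\ep_0=\ep_0(k,m)>0$ with the following property. Let $\om\in C^\infty(\T,so(m))$ satisfy $\|\om\|_{k-2,2}\le\ep_0$, and let $g\in C^\infty(\T,\R^m)$. Then the system
\[
\La\vp-\om\vp=g
\]
has a smooth solution, and $\|\vp\|_X\le C\|g\|_{k-2,2,1}$.
\end{lemma}

\begin{proof}
Since $\vp\cdot\om\vp=0$, the quadratic form of $\La-\om$ is $\int|\na\vp|^2+|\vp|^2$. The Lax--Milgram theorem gives a solution $\vp\in W^{1,2}$, and the identity $\vp=\La^{-1}(g+\om\vp)$ shows that it is smooth.

For $t>0$ put $\rho=(|\vp|^2+t^2)^{1/2}$. Then $|\na\rho|\le|\na\vp|$, so
\[
\rho\Delta\rho=\vp\cdot\Delta\vp+|\na\vp|^2-|\na\rho|^2\ge\vp\cdot\Delta\vp.
\]
Using $\vp\cdot\om\vp=0$ again, we obtain
\[
\rho\La\rho\le t^2+\vp\cdot\La\vp=t^2+\vp\cdot g\le\rho\,(t+|g|).
\]
By (P4), $\rho\le t+G*|g|$. Letting $t\to0$ and using (P1) and (P2), we get
\[
\|\vp\|_{L^\infty}\le\|G*|g|\|_{L^\infty}\le C\|g\|_{L^{k,1}}\le C\|g\|_{k-2,2,1}.
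\]
On the other hand, (P3) and Lemma \ref{lem:mult} give
\[
\|\vp\|_{k,2}\le C\|g+\om\vp\|_{k-2,2}\le C\|g\|_{k-2,2,1}+C\ep_0\|\vp\|_X.
\]
Add the two estimates and take $\ep_0$ small enough to absorb the last term.
\end{proof}

\section{Higher order systems}\label{sec:proof}

Let $\bA=(\Om,F,(A_\ga)_{\ga\ne0})$ be a family of coefficients on $\T$ satisfying \eqref{eq:A3}. Set
\begin{gather*}
\theta(\bA)=\|\Om\|_{1-k,2}+\|F\|_{1-k,2,1}+\sum_{\ga\ne0}\|A_\ga\|_{|\ga|+1-k,2},\\
T_\bA z=\sum_{|\ga|\le2k-2}\pa^\ga(A_\ga\cdot\na z),\qquad L_\bA=\La^k-T_\bA.
\end{gather*}
Mollifications of $\bA$ satisfy \eqref{eq:A3} and converge to $\bA$ in the norm $\theta$. Both theorems follow from the next lemma.

\begin{lemma}\label{lem:key}
There is $\ep=\ep(k,m,\sigma)>0$ such that, if $\theta(\bA)<\ep$, then
\begin{itemize}
\item[(i)] $L_\bA\colon W^{k,p}\to W^{-k,p}$ is an isomorphism;
\item[(ii)] the only $z\in W^{k,2}$ with $L_\bA z=0$ is $z=0$.
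\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\chi\in C_c^\infty(B)$, and multiply $u$, $f$ and the coefficients by a function in $C_c^\infty(B)$ equal to $1$ near $\operatorname{supp}\chi$. We may then regard them as defined on $\T$, where \eqref{eq:A3} holds and $\chi(-\Delta)^ku=\chi T_\bA u+\chi f$. For $z=\chi u$ this gives
\begin{align*}
L_\bA z={}&\chi f+\big(\La^k(\chi u)-\chi(-\Delta)^ku\big)\\
&-\sum_\ga\pa^\ga\big((A_\ga\cdot\na\chi)u\big)-\sum_\ga[\pa^\ga,\chi](A_\ga\cdot\na u).
\end{align*}
We claim that every term on the right lies in $W^{-k,p}$. Since $\sigma<1$, we have $u\in W^{k,2}\subset W^{k-1,p}$. Therefore
\begin{equation}\label{eq:lower}
\text{smooth differential operators of order at most $2k-1$ map $u$ into $W^{-k,p}$.}
\end{equation}
This handles the second term. The third is covered by \eqref{eq:a} with $v=u\,\pa_l\chi$. The last is a sum of terms $\pa^\beta(\chi_{\beta\ga}A_\ga\cdot\na u)$ with $|\beta|<|\ga|$ and smooth $\chi_{\beta\ga}$, so it is covered by \eqref{eq:b}.

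Now write $\bA=\bA'+\bA''$, where $\bA''$ is a mollification of $\bA$ and $\theta(\bA')<\ep$. By \eqref{eq:lower},
\[
L_{\bA'}z=L_\bA z+T_{\bA''}(\chi u)\in W^{-k,p}.
\]
By Lemma \ref{lem:key}(i), there is $\tilde z\in W^{k,p}\subset W^{k,2}$ with $L_{\bA'}\tilde z=L_{\bA'}z$. By (ii), $z=\tilde z$. Thus $\chi u\in W^{k,p}$, which embeds in $C^{0,\sigma}$ because $k-n/p=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GX}]
Multiply \eqref{eq:LG} by $(-1)^k$ and expand $\Delta^i$ and $\delta$. The result has the form \eqref{eq:general} with $f=0$. For $i\ge1$, $V_i$ contributes to the $A_\ga$ with $|\ga|=2i$, and for $i\ge0$, $w_i$ contributes to those with $|\ga|=2i+1$. By \eqref{eq:A1} these coefficients satisfy \eqref{eq:A3}, and so does $\Om=(-1)^k\na\eta$.

It remains to check that $F\in W^{1-k,2,1}(B)$. Put $r=2k/(k+1)$ and write $F=\sum_{|\alpha|\le k-2}\pa^\alpha F_\alpha$, with $F_\alpha\in L^{r,1}(B)$ extended by zero to $\T$. By (P3) and (P2), $\La^{-1}F_\alpha\in W^{2,r,1}\subset W^{1,2,1}$. Hence $F_\alpha\in W^{-1,2,1}$, as required. Theorem \ref{thm:main} now gives $u\in C^{0,\sigma}_{\rm loc}(B)$ for every $\sigma\in(0,1)$.
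\end{proof}

\subsection{Factorization of the operator}

In this subsection $\bA$, $z$ and $\vp$ are smooth, and $\theta=\theta(\bA)$. Define
\[
\xi_l=\La^{1-k}\Om_l,\qquad\om=\sum_l\pa_l\xi_l.
\]
These matrices are antisymmetric, and (P3) gives
\begin{equation}\label{eq:omega}
\|\xi\|_{k-1,2}+\|\om\|_{k-2,2}\le C\theta.
\end{equation}

\begin{lemma}\label{lem:factor}
We have
\begin{equation}\label{eq:factor}
L_\bA z=(\La+\om)\La^{k-1}z-Rz,
\end{equation}
where the remainder satisfies
\begin{equation}\label{eq:R}
\Big|\int Rz\cdot\vp\Big|\le C\theta\|z\|_{k,2,\infty}\|\vp\|_X.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le i\le n$ put
\[
Q_i=\xi_i\La^{k-1}z+\sum_l\sum_{\substack{a,b\ge0\\a+b=k-2}}\Big((\La^a\xi_l)(\pa_i\La^b\pa_lz)-(\pa_i\La^a\xi_l)(\La^b\pa_lz)\Big).
\]
The divergence of the first term is $\om\La^{k-1}z+\xi\cdot\na\La^{k-1}z$. By Green's identity
\[
\Div\big(M\na v-(\na M)v\big)=(\La M)v-M\La v,
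\]
the divergence of the double sum telescopes to $\La^{k-1}\xi\cdot\na z-\xi\cdot\na\La^{k-1}z$. Hence
\[
\Div Q=\om\La^{k-1}z+\Om\cdot\na z,
\]
and \eqref{eq:factor} holds with
\[
Rz=\Div Q+F\cdot\na z+\sum_{\ga\ne0}\pa^\ga(A_\ga\cdot\na z).
\]
We estimate the three parts in turn.

(1) Each term of $Q_i$ is a product $Mv$ with
\[
\|M\|_{s,2}\le C\theta,\qquad\|v\|_{1-s,2,\infty}\le C\|z\|_{k,2,\infty}.
\]
For the three types of terms, $s$ equals $k-1$, $k-1-2a$ and $k-2-2a$ respectively, so that $2-k\le s\le k-1$. Apply Lemma \ref{lem:triple} to $\int Mv\cdot\pa_i\vp$ with
\[
(s_1,s_2,s_3)=(s,1-s,k-1),\qquad(d_1,d_2,d_3)=(k-s,k-1+s,1),
\]
all $r_i=2$, and $(q_1,q_2,q_3)=(2,\infty,2)$. It gives the bound $C\theta\|z\|_{k,2,\infty}\|\vp\|_{k,2}$.

(2) By the definition of $W^{1-k,2,1}$, (P1) and Lemma \ref{lem:mult},
\[
\Big|\int(F\cdot\na z)\cdot\vp\Big|\le C\|F\|_{1-k,2,1}\|\vp\otimes\na z\|_{k-1,2,\infty}\le C\theta\|z\|_{k,2,\infty}\|\vp\|_X.
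\]

(3) The terms with $\ga\ne0$ are bounded by \eqref{eq:c}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

\mbox{}\par\medskip
\textbf{Step 1.} Proof of (i).

By \eqref{eq:a}, $\|T_\bA z\|_{-k,p}\le C\theta(\bA)\|z\|_{k,p}$. Since $\La^k\colon W^{k,p}\to W^{-k,p}$ is an isomorphism, so is $L_\bA$ when $\ep$ is small.

\medskip
\textbf{Step 2.} An a priori estimate.

For a distribution $S$, let $\|S\|_*$ be the supremum of $|\langle S,\vp\rangle|$ over smooth $\vp$ with $\|\vp\|_X\le1$. We claim that, if $\ep$ is small, then
\begin{equation}\label{eq:apriori}
\|z\|_{k,2,\infty}\le C\|L_\bA z\|_*\qquad\text{for all smooth $z$ and $\bA$ with $\theta(\bA)<\ep$.}
\end{equation}
Let $|\alpha|\le k$, and let $h$ be smooth with $\|h\|_{L^{2,1}}\le1$. By (P3), the function $g=\La^{1-k}\pa^\alpha h$ satisfies $\|g\|_{k-2,2,1}\le C$. In view of \eqref{eq:omega}, Lemma \ref{lem:max} provides a smooth $\vp$ with
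\[
(\La-\om)\vp=g,\qquad\|\vp\|_X\le C.
\]
The adjoint of $\La-\om$ is $\La+\om$, so \eqref{eq:factor} yields
\[
\int z\cdot\pa^\alpha h=\int\La^{k-1}z\cdot(\La-\om)\vp=\int(L_\bA z+Rz)\cdot\vp.
\]
By \eqref{eq:R}, the right hand side is at most $C\|L_\bA z\|_*+C\ep\|z\|_{k,2,\infty}$ in absolute value. Taking the supremum over $h$ and summing over $\alpha$, we get from (P1) that
\[
\|z\|_{k,2,\infty}\le C\|L_\bA z\|_*+C\ep\|z\|_{k,2,\infty}.
\]
This proves \eqref{eq:apriori}.

\medskip
\textbf{Step 3.} Proof of (ii).

For every $\bA$ satisfying \eqref{eq:A3} and every $z\in W^{k,2}$,
\begin{equation}\label{eq:cont}
\|\La^kz\|_*\le C\|z\|_{k,2},\qquad\|T_\bA z\|_*\le C\theta(\bA)\|z\|_{k,2}.
\end{equation}
The first bound is clear. In the second, use \eqref{eq:c} for $\ga\ne0$. For $\ga=0$, use $\|\vp\otimes\na z\|_{k-1,2}\le C\|z\|_{k,2}\|\vp\|_X$, which follows from Lemma \ref{lem:mult} by density.

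Suppose now that $\theta(\bA)<\ep$, $z\in W^{k,2}$ and $L_\bA z=0$. Let $\bA_\nu\to\bA$ and $z_\nu\to z$ be mollifications. Then $\theta(\bA_\nu)<\ep$ for large $\nu$, and
\[
L_{\bA_\nu}z_\nu=L_{\bA_\nu}(z_\nu-z)-T_{\bA_\nu-\bA}\,z.
\]
By \eqref{eq:cont}, $\|L_{\bA_\nu}z_\nu\|_*\to0$. Then \eqref{eq:apriori} gives $\|z_\nu\|_{k,2,\infty}\to0$, and so $z=0$.\qed

\section{Remaining questions}\label{sec:last}

The hypothesis $k\ge2$ of Theorem \ref{thm:GX} is essential to our argument. For $k=1$, the potential $\om=\Div\Om$ lies only in $W^{-1,2}$ and the kernel $G$ is logarithmic, so we do not obtain a new proof of Rivi\`ere's theorem for \eqref{eq:Riviere}. We also do not address partial regularity in dimensions $n>2k$, which is asked for in \cite[Problem 5.1]{GX}. The identity \eqref{eq:factor} and the pointwise bound $|\vp|\le G*|g|$ hold in those dimensions too, but the product estimates of Section \ref{sec:prelim} would have to be replaced.

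\begin{thebibliography}{99}

\bibitem{Bethuel} F. Bethuel, \emph{Un r\'esultat de r\'egularit\'e pour les solutions de l'\'equation des surfaces \`a courbure moyenne prescrite}, C. R. Acad. Sci. Paris S\'er. I Math. 314 (1992), 1003--1007.

\bibitem{CL} W. Chen and C. Li, \emph{Methods on nonlinear elliptic equations}, American Institute of Mathematical Sciences, 2010.

\bibitem{LG} F. L. de Longueville and A. Gastel, \emph{Conservation laws for even order systems of polyharmonic map type}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:1909.05697.

\bibitem{DF} G. Di Fratta, \emph{A classical elliptic regularity approach to almost harmonic maps and related systems}, arXiv:2606.22468.

\bibitem{GSZ} P. Goldstein, P. Strzelecki and A. Zatorska-Goldstein, \emph{On polyharmonic maps into spheres in the critical dimension}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1387--1405.

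\bibitem{Grafakos} L. Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{GX} C.-Y. Guo and C.-L. Xiang, \emph{Regularity of weak solutions to higher order elliptic systems in critical dimensions}, Trans. Amer. Math. Soc. 374 (2021), 3579--3602; arXiv:2010.09149.

\bibitem{GXZ} C.-Y. Guo, C.-L. Xiang and G.-F. Zheng, \emph{$L^p$ regularity theory for even order elliptic systems with antisymmetric first order potentials}, J. Math. Pures Appl. 165 (2022), 286--324.

\bibitem{Helein} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{HL} J. H\"orter and T. Lamm, \emph{Conservation laws for even order elliptic systems in the critical dimension -- a new approach}, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 125.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

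\bibitem{LR} T. Lamm and T. Rivi\`ere, \emph{Conservation laws for fourth order systems in four dimensions}, Comm. Partial Differential Equations 33 (2008), 245--262.

\bibitem{ONeil} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{R07} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007), 1--22.

\bibitem{R11} T. Rivi\`ere, \emph{Sub-criticality of Schr\"odinger systems with antisymmetric potentials}, J. Math. Pures Appl. 95 (2011), 260--276; arXiv:0911.0988.

\bibitem{RS} T. Rivi\`ere and M. Struwe, \emph{Partial regularity for harmonic maps and related problems}, Comm. Pure Appl. Math. 61 (2008), 451--463.

\bibitem{Schikorra} A. Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 503--515.

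\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Struwe} M. Struwe, \emph{Partial regularity for biharmonic maps, revisited}, Calc. Var. Partial Differential Equations 33 (2008), 249--262.

\bibitem{Tartar} L. Tartar, \emph{Imbedding theorems of Sobolev spaces into Lorentz spaces}, Boll. Unione Mat. Ital. Sez. B (8) 1 (1998), 479--500.

\bibitem{Uhlenbeck} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

\end{thebibliography}

\end{document}
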